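\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dr}{\,\frac{dr}{r}}
\newcommand{\Qs}{Q^\sharp}
\newcommand{\Qf}{Q^\flat}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Sharp growth of aggregate densities in a chemotaxis model\\ with fast phenotype switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a population whose members switch at rate $\gam$ between a chemotactic state and a secreting state. Painter and Winkler showed that for certain radial data both densities become unbounded along subsequences as $\gam\to\infty$. We determine the exact order of this growth. In a disk, for all radial data, the maxima over $(0,T)$ stay bounded if $T$ is smaller than the blow-up time of the limiting Keller--Segel system, and are of exact order $\gam$ if $T$ is larger. In a three-dimensional ball, any sufficiently concentrated portion of radial mass forces the two maxima to be of exact orders $\gam^3$ and $\gam^2$ on every later time interval. The upper bounds hold in arbitrary smooth domains, uniformly in time.
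\end{abstract}

\section{Introduction}
In the Keller--Segel model \cite{KS}, one population both emits an attractant and climbs its gradient. When these tasks compete for resources, individuals may instead alternate between them \cite{MLP}. Let $u_\gam$ and $w_\gam$ be the densities of the moving and of the secreting individuals, and let $v_\gam$ be the attractant. If both switching rates equal $\gam$, one obtains
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\pa_t u_\gam=\Delta u_\gam-\na\cdot(u_\gam\na v_\gam)-\gam u_\gam+\gam w_\gam, & x\in\Om,\ t>0,\\[1mm]
\pa_t v_\gam=\Delta v_\gam-v_\gam+w_\gam, & x\in\Om,\ t>0,\\[1mm]
\pa_t w_\gam=\Delta w_\gam-\gam w_\gam+\gam u_\gam, & x\in\Om,\ t>0,\\[1mm]
\pa_\nu u_\gam=\pa_\nu v_\gam=\pa_\nu w_\gam=0, & x\in\pa\Om,\ t>0,\\[1mm]
(u_\gam,v_\gam,w_\gam)(\cdot,0)=(u_0,v_0,w_0).
\end{array}\right.
\end{equation}
Here $\Om\subset\R^n$ is a smoothly bounded domain, $n\in\{2,3\}$, and
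\begin{equation}\label{init}
u_0,v_0,w_0\in W^{1,\infty}(\Om)\quad\mbox{are nonnegative.}
\end{equation}
For each $\gam$ this problem has a unique global bounded classical solution \cite[Proposition 1.1]{PW}. The formal limit of $(z_\gam,v_\gam)$, where $z_\gam:=u_\gam+w_\gam$, solves the Neumann problem for
\begin{equation}\label{KS}
z_t=\Delta z-\tfrac12\na\cdot(z\na v),\qquad v_t=\Delta v-v+\tfrac12 z,\qquad (z,v)(\cdot,0)=(u_0+w_0,v_0).
\end{equation}
We denote its classical solution by $(z_\infty,v_\infty)$ and its maximal existence time by $T_\star$. In balls, $T_\star$ may be finite \cite{HV,MW,W}.

Painter and Winkler \cite[Theorem 1.4]{PW} deduced that for some radial data and some $T>0$, the maxima of $u_\gam$ and $w_\gam$ over $\Om\times(0,T)$ diverge along subsequences. Their argument gives no rate. Their simulations suggest peaks proportional to $\gam$ when $n=2$, and much higher peaks when $n=3$. Lauren\c{c}ot and Stinner \cite{LS} proved convergence, and unboundedness beyond $T_\star$, for the planar variant in which $w_\gam$ does not diffuse. That variant has a Lyapunov functional, whereas none is known for (\ref{0}). Convergence rates for a related indirect signalling system are given in \cite{BHTT}. To our knowledge, the size of the aggregates in (\ref{0}) has not been determined.

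\medskip\noindent
{\bf Main results.} We begin with upper bounds, which need no symmetry.

\begin{prop}\label{prop1}
Let $n\in\{2,3\}$ and assume (\ref{init}). Then there is $C>0$ such that
\[
\|u_\gam(\cdot,t)\|_{L^\infty(\Om)}\le C\gam^{2n-3}\quad\mbox{and}\quad \|w_\gam(\cdot,t)\|_{L^\infty(\Om)}\le C\gam^{n-1}\qquad\mbox{for all $t>0$ and $\gam\ge2$.}
\]
Moreover, if $T<T_\star$, then $z_\gam\to z_\infty$ uniformly in $\Om\times(0,T)$ as $\gam\to\infty$.
\end{prop}

In a disk, \emph{every} radial blow-up in (\ref{KS}) makes these bounds sharp immediately afterwards.

\begin{theo}\label{theo2}
Let $\Om=B_R(0)\subset\R^2$, and let the data in (\ref{init}) be radially symmetric with $T_\star<\infty$. Then for each $T>T_\star$ there is $C>0$ such that, for all sufficiently large $\gam$,
\[
\frac\gam C\le\|u_\gam\|_{L^\infty(\Om\times(0,T))}\le C\gam\qquad\mbox{and}\qquad
\frac\gam C\le\|w_\gam\|_{L^\infty(\Om\times(0,T))}\le C\gam .
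\]
\end{theo}

The three-dimensional bounds are sharp as well. Thus the two phenotypes reach densities of different orders, although they are exchanged ever faster.

\begin{theo}\label{theo3}
Let $\Om=B_R(0)\subset\R^3$, and let $A,m_0,\tau>0$. Then there is $\delta>0$ with the following property. Suppose that the data in (\ref{init}) are radially symmetric, with
\[
\int_\Om(u_0+w_0)\le A,\qquad v_0\le A\qquad\mbox{and}\qquad\int_{B_\delta(0)}(u_0+w_0)\ge m_0 .
\]
Then whenever $\tau\le T_1<T_2<\infty$, there is $C>0$ such that, for all sufficiently large $\gam$,
\[
\frac{\gam^3}C\le\|u_\gam\|_{L^\infty(\Om\times(T_1,T_2))}\le C\gam^3\qquad\mbox{and}\qquad
\frac{\gam^2}C\le\|w_\gam\|_{L^\infty(\Om\times(T_1,T_2))}\le C\gam^2 .
\]
\end{theo}

Since $m_0$ is arbitrary, any radial data acquire this behaviour after an arbitrarily small change of $u_0$ in $L^1(\Om)$. We do not prove lower bounds without radial symmetry, nor do we claim that every three-dimensional blow-up leads to these rates.

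The proof of Theorem \ref{theo2} classifies rescaled limits of (\ref{0}), in the spirit of the blow-up analysis of the parabolic-elliptic system in \cite{CLW}. It uses a localised form of the energy--dissipation estimates of \cite{MW,MLL}. Its main step shows that a point mass cannot dissolve; for point masses in parabolic-elliptic models see \cite{V,LSV,F}. The proof of Theorem \ref{theo3} uses no energy. It rests on maximum principles for combinations of the signal and the accumulated mass.

\section{Formal motivation}
The following heuristics explain the exponents and are not used in the proofs. A secreting individual travels a distance of order $\gam^{-1/2}$ before it switches. Attraction is therefore weakened below this length. In the plane, a fixed mass spread over this length has density of order $\gam$.

In three dimensions the weakened attraction is still very strong. At distances $r\ll\gam^{-1/2}$, a point mass of moving individuals generates $w\sim\gam/r$, and hence $-v_r\sim\gam$. The balance $u\sim e^{v}$ then gives a peak of width $\gam^{-1}$, at which $u\sim\gam^3$ and $w\sim\gam^2$.

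\section{Upper bounds. Proof of Proposition \ref{prop1}}
We mostly drop the index $\gam$, and write $H:=\pa_t-\Delta$. The mass $\int_\Om z$ is conserved. The Neumann heat kernel satisfies the classical bounds (see \cite{Mo})
\begin{equation}\label{ker}
|D_x^iG_s(x,y)|\le Cs^{-\frac i2}(1+s^{-\frac n2})\,e^{-\frac{|x-y|^2}{Cs}},\qquad i\in\{0,1,2\}.
\end{equation}
If $\Om$ is a ball and $f\ge0$ is radial, averaging over spheres gives, with $r=|x|$,
\begin{equation}\label{rad}
|D^ie^{s\Delta}f|(x)\le Cs^{-\frac i2}\Big(1+s^{-\frac12}(r+\sqrt s)^{1-n}\Big)\int_\Om e^{-\frac{(r-|y|)^2}{Cs}}f(y)\,dy .
\end{equation}
Duhamel's formula yields
\begin{align}
w(t)&=e^{t(\Delta-\gam)}w_0+\gam\int_0^te^{s(\Delta-\gam)}u(t-s)\,ds
=e^{t(\Delta-2\gam)}w_0+\gam\int_0^te^{s(\Delta-2\gam)}z(t-s)\,ds,\label{w}\\
v(t)&=v^0(t)+\int_0^tk(s)e^{s\Delta}u(t-s)\,ds,\qquad k(s):=\frac{\gam(e^{-s}-e^{-\gam s})}{\gam-1}.\label{v}
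\end{align}
Here $v^0(t):=e^{t(\Delta-1)}v_0+\gam^{-1}k(t)e^{t\Delta}w_0$ is bounded in $W^{1,\infty}(\Om)$, and $k(s)$ is comparable to $e^{-s}\min\{\gam s,1\}$, uniformly for $\gam\ge2$.

The following version of the Moser iteration (cf.\ \cite{A}) keeps track of the size of the drift.

\begin{lem}\label{moser}
Let $\Lam\ge1$, and suppose that $v=v_1+v_2$ with $\pa_\nu v_2=0$ and $|\na v_1|^2+|\Delta v_2|\le\Lam$ in $\Om\times(0,T)$. Then $z\le C\Lam^{n/2}$ there, with $C$ independent of $\gam$, $\Lam$ and $T$.
\end{lem}
\begin{proof}
Let $y_p:=\int_\Om(u^p+w^p)$. For $p\ge2$ the switching terms contribute a nonpositive amount to $y_p'$. The taxis term equals $(p-1)\int_\Om(\na u^p\cdot\na v_1-u^p\Delta v_2)$. Hence
\[
y_p'+\int_\Om\big(|\na u^{p/2}|^2+|\na w^{p/2}|^2\big)\le p^2\Lam y_p .
\]
The inequality $\|f\|_2^2\le\eps\|\na f\|_2^2+C\eps^{-n/2}\|f\|_1^2$ turns this into $y_p'+p^2\Lam y_p\le C(p^2\Lam)^{1+n/2}y_{p/2}^2$. Thus $\sup y_p\le\max\{y_p(0),C(p^2\Lam)^{n/2}\sup y_{p/2}^2\}$. We iterate over $p=2^j$ and use $\sum_{j\ge1}2^{-j}=1$.
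\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $v_2$ be the part of the integral in (\ref{v}) over $s>\gam^{1-n}$, and let $v_1:=v-v_2$. By (\ref{ker}), $|\Delta v_2|\le C\gam^{n-1}$. If $n=2$, then also $|\na v_1|\le C\gam^{1/2}$, and Lemma \ref{moser} gives $z\le C\gam$. If $n=3$, let $S:=\max\{1,\gam^{-3}\sup u\}<\infty$. Then
\[
|\na v_1|\le C+C\gam\int_0^{\gam^{-2}}s^{\frac12}\min\{S\gam^3,s^{-\frac32}\}\,ds\le C\gam(1+\ln S).
\]
Lemma \ref{moser} gives $S\le C(1+\ln S)^3$, so that $S\le C$. Now (\ref{w}) shows that
\[
w\le C+C\gam\int_0^\infty e^{-\gam s}\min\{\gam^3,1+s^{-\frac32}\}\,ds\le C\gam^2 .
\]

For the last claim we use two facts from \cite{PW}. First, by the proof of \cite[Lemma 3.4]{PW}, $\|z_\gam\|_{L^\infty}$ grows by at most $1$ during a time that depends only on bounds for the current values of $\|z_\gam\|_{L^\infty}$ and $\|v_\gam\|_{W^{1,4}}$. Second, if $w_\gam$ is bounded on $\Om\times(0,T')$ along a sequence $\gam\to\infty$, then a subsequence of $(z_\gam,v_\gam)$ converges there uniformly to a classical solution of (\ref{KS}) \cite[Lemmas 4.9 and 4.10]{PW}. By uniqueness, this is $(z_\infty,v_\infty)$.

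Let $B:=1+\sup_{\Om\times(0,T)}z_\infty$, and suppose that $z_\gam\le B$ up to time $t_0$ for large $\gam$. Then $\|v_\gam(t_0)\|_{W^{1,4}}\le C(B)$. So convergence, and with it the bound $B$, extends to $\min\{t_0+c(B),T\}$. Finitely many steps lead from $0$ to $T$.
\end{proof}

\section{Linear growth in the disk. Proof of Theorem \ref{theo2}}
By comparison, $w\le\max\{\sup w_0,\sup u\}$ on $\Om\times(0,T)$. It therefore suffices to prove the lower bound for $w$. Throughout this section we assume, to the contrary, that $T>T_\star$ and $\sup_{\Om\times(0,T)}w_j=o(\gam_j)$ for the solutions belonging to some sequence $\gam_j\to\infty$. By (\ref{ker}),
\[
|\na v_j|\le C+C\int_0^\infty e^{-s}s^{-\frac12}\min\{\sup w_j,1+s^{-1}\}\,ds\le C+C(\sup w_j)^{\frac12},
\]
so that Lemma \ref{moser} gives
\begin{equation}\label{hyp}
\|z_j\|_{L^\infty(\Om\times(0,T))}=o(\gam_j).
\end{equation}
Let $L:=\pa_r^2-\frac1r\pa_r$, and define
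\[
U_j:=\frac12\int_0^ru_j\rho\,d\rho,\quad W_j:=\frac12\int_0^rw_j\rho\,d\rho,\quad Z_j:=\frac{U_j+W_j}2,\quad P_j:=-\frac r2\pa_rv_j,\quad Q_j:=W_j-P_j .
\]
In these units the critical mass of (\ref{KS}) is $4$. Omitting $j$, we have
\begin{equation}\label{UW}
U_t=LU+\frac{2P}rU_r+\gam(W-U),\qquad W_t=LW+\gam(U-W),\qquad Q_t=LQ+W_t+P .
\end{equation}
Note that $L(r^2q)=r^2\Delta_4q$, where $\Delta_4$ is the radial Laplacian of $\R^4$.

\subsection{Limit flows}
We first describe the solutions on all scales much larger than $\gam_j^{-1/2}$.

\begin{lem}\label{comp}
For $t$ in a compact subset of $(0,T)$ we have $r^2z_j\le C$. Let $t_j$ lie in such a set, and let $\Lam_j^2\to\kappa\in[0,\infty)$ and $\gam_j\Lam_j^2\to\infty$. Evaluate all functions at $(\Lam_jr,t_j+\Lam_j^2t)$. Then along a subsequence, locally uniformly in $\{r>0\}$, the functions $U_j,W_j,Z_j$ converge with their first $r$-derivatives to one function $Z$, and $Q_j\to Q$. With $P:=Z-Q$,
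\begin{equation}\label{flow}
Z_t=LZ+\frac PrZ_r,\qquad Q_t=LQ+Z_t+\kappa P,\qquad p:=rZ_r\ge0 .
\end{equation}
After division by $r^2$, the second equation holds in distributions across the origin of $\R^4$. For $r\sqrt\kappa\le R/2$, and original times in a compact subset of $(0,T)$,
\begin{equation}\label{der}
|(r\pa_r)^i(r^2\pa_t)^l(Z,Q)|\le C_{il}\qquad\mbox{for all } i,l\ge0 .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{rad}), the norm of $\na e^{s\Delta}w_j$ in $L^4(\Om\cap\{\rho<|x|<2\rho\})$ is at most $C\rho^{-3/4}s^{-7/8}$ for $s\le\rho^2$, and at most $C\rho^{1/2}s^{-1/2}(1+s^{-1})$ for $s\ge\rho^2$. The norm of $\na v_j(t)$ in this space is therefore at most $C\rho^{-1/2}$. This bound is scale invariant.

Now $z_j$ solves a linear equation in divergence form, with drift bounded by $|\na v_j|$ and with bounded mass. The local sup and H\"older estimates for drifts in $L^\infty_tL^4_x$ \cite{AS,LSU} give $r^2z_j\le C$, and H\"older bounds for the rescaled densities $\Lam_j^2z_j$ on annuli. The second formula in (\ref{w}) represents $2w_j$, up to a negligible term, as an average of $z_j$ over parabolic distances of order $\gam_j^{-1/2}\ll\Lam_j$, with exponential tails. Hence $\Lam_j^2(2w_j-z_j)\to0$ on annuli. Interior estimates for the heat equation then give H\"older bounds for $P_j$.

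We can thus pass to the limit in (\ref{UW}). This includes the origin of $\R^4$, because the $L^4$ bound makes $P_j/r^2$ uniformly integrable there. Schauder estimates on annuli give (\ref{der}).
\end{proof}

We call any such limit $(Z,Q)$ a \emph{flow}. If $\kappa=0$, it is defined on $(0,\infty)\times\R$ and called \emph{entire}. By (\ref{der}), its mass $Z(\infty,t)$ is then independent of $t$. Rescalings of flows are flows. By a diagonal argument, so are their limits with $\kappa\to0$, provided the original times stay in a compact set.

The function $p$ solves a linear parabolic equation whose coefficients are bounded at every scale. For flows with $\kappa>0$, Proposition \ref{prop1} and the strong maximum principle give $p>0$. We write
\[
a(t):=Z(0+,t)
\]
for the point mass at the origin. This function is upper semicontinuous.

\begin{lem}\label{flat}
If an entire flow has $p(r_0,0)=0$ for some $r_0>0$, then $Z$ is constant and $Q=0$ for $t\le0$. Moreover, for every flow and every $t_0$ there is a function $\eps(r)$, tending to $0$ as $r\to0$, such that for $t$ near $t_0$
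\begin{equation}\label{tan}
|Z(r,t)-a(t_0)|+p(r,t)+|Q(r,t)|\le\eps(r)+C|t-t_0|r^{-2}.
\end{equation}
\end{lem}
\begin{proof}
The strong maximum principle gives $p=0$, and hence $Z_t=0$, for $t\le0$. Then $Q/r^2$ is caloric in $\R^4\times(-\infty,0)$ and bounded by $Cr^{-2}$. It vanishes by the mean value estimate on large cylinders. Applying this to the limits of rescalings about $t_0$ with $\Lam\to0$ gives (\ref{tan}) for $t=t_0$. The general case follows from (\ref{der}).
\end{proof}

\subsection{A local energy. Regularity below the critical mass}
A flow is \emph{regular} at $t_0$ if, near $(0,t_0)$, it comes from a smooth density and a smooth signal gradient. We disregard the flow $Z\equiv0$, so that $p>0$ at regular times. Put
\[
b(Z):=2Z-\tfrac12Z^2,\qquad g:=p-b(Z).
\]
At regular times (\ref{flow}) gives
\begin{equation}\label{g}
g(r,t)=\int_0^r(\rho Z_t+QZ_r)\,d\rho .
\end{equation}
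Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$, $\zeta=0$ on $[2,\infty)$ and $\zeta'^2\le C\zeta$. For $4\Lam\sqrt\kappa\le R$, let $\zeta_\Lam:=\zeta(\cdot/\Lam)$ and
\begin{gather*}
E_\Lam:=\int\zeta_\Lam\big(p\ln p-p+b(Z)\big)\dr-\int_0^4\ln b(\xi)\,d\xi,\\
F_\Lam:=E_\Lam+\frac12\int\zeta_\Lam Q^2\dr,\qquad D_\Lam:=\int\zeta_\Lam\Big(\frac{Z_t^2}{Z_r}+\frac{Q_r^2}r\Big)dr .
\end{gather*}
Thus $F_\Lam$ is a localisation of the usual Keller--Segel energy. The identity (\ref{g}) and the logarithmic bound in the next proof have global counterparts in \cite{MW,MLL}.

\begin{lem}\label{energy}
At regular times, for each $\theta\in(0,1)$,
\begin{align}
E_1'&=-\int\zeta\frac{Z_t^2}{Z_r}\,dr-\int\zeta QZ_t\dr-\int\zeta'Z_t\ln p\,dr,\label{E1}\\
|E_1|&\le C\int_0^1|g|^\theta\dr+C\sup_{(0,1)}|g|^\theta+C\sup_{[1,2]}\big(p+|Z-4|\big)^\theta,\label{E2}\\
F_\Lam'&\le-\tfrac12D_\Lam+C\Lam^{-2},\qquad\mbox{and}\qquad |g|+|Q|\le Cr\sqrt{D_\Lam}\quad\mbox{for } r\le\Lam.\label{E3}
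\end{align}
If the flow is regular on $(t-2\Lam^2,t+2\Lam^2)$, then
\begin{equation}\label{univ}
|F_\Lam(t)|+\int_{t-\Lam^2}^{t+\Lam^2}D_\Lam\le C .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{flow}), $rp_r/p-2+Z=r^2Z_t/p+Q$. An integration by parts gives (\ref{E1}).

For (\ref{E2}), note that $\int_0^1{\bf 1}_{\{Z<4\}}p\ln b\dr=\int_0^{\min\{Z(1),4\}}\ln b$. Up to the last term in (\ref{E2}), we must therefore integrate $p\ln p-p+b-{\bf 1}_{\{Z<4\}}p\ln b$ over $(0,1)$. Where $|g|\le b/2$, this function is $O(|g|)$. Elsewhere $p+|b|\le5|g|$, so its first three terms are $O(|g|^\theta)$. On that set the fourth term contributes at most $\int_{\{0<b<2\sup|g|\}}|\ln b(\xi)|\,d\xi\le C\sup|g|^\theta$.

By scaling we may now take $\Lam=1$. The bounds for $Q$ and $g$ in (\ref{E3}) follow from $Q(0,t)=0$, (\ref{g}) and the Cauchy--Schwarz inequality. We test the equation for $Q$ by $\zeta Q/r$ and add (\ref{E1}). The terms containing $QZ_t$ cancel, and Young's inequality and (\ref{der}) give $F_1'\le-\frac12D_1+C$.

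Since $|g|+|Q|\le C\min\{1,r\sqrt{D_1}\}$ on $(0,1)$, (\ref{E2}) yields $|F_1|\le C\ln(2+D_1)$. Hence $F_1'\le C-ce^{c|F_1|}$. A solution of this inequality that is very large at some time cannot exist for a unit time backward. One that is very negative cannot exist for a unit time forward. So $|F_1|\le C$ on $[t-1,t+1]$, and (\ref{univ}) follows.
\end{proof}

This leads to a Liouville property, and from there to a regularity criterion.

\begin{lem}\label{liou}
A nonzero entire flow that is regular on $(-\infty,0)$ has mass $4$.
\end{lem}
\begin{proof}
Let $M$ be its mass. By Lemma \ref{flat}, its rescalings with $\Lam\to\infty$ converge to the constant $M$ for $t\le0$. By (\ref{E3}) and (\ref{univ}), they satisfy $\int_{-4}^{-2}g^2(r,t)\,dt\le Cr^2$ for $r<1$. Hence $b(M)=0$.
\end{proof}

\begin{lem}\label{reg}
If $a(t_0)<4$, then the flow is regular at $t_0$.
\end{lem}
\begin{proof}
Let $\tilde z_j$ be the rescaled densities that generate the flow. It suffices to bound them near $(0,t_0)$, since the proof of Lemma \ref{comp} then applies across the origin. There are $\delta>0$ and $M<4$ such that the rescaled $Z_j(\delta,t)$ are at most $M$ for $|t-t_0|\le\delta^2$ and large $j$. Let $(x_j,s_j)$ maximise
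\[
\big(\delta-\max\{|x|,|t-t_0|^{1/2}\}\big)_+^2\,\tilde z_j(x,t),
\]
and suppose that the maxima diverge along a subsequence. Put $\lam_j:=\tilde z_j(x_j,s_j)^{-1/2}$. Lemma \ref{comp} gives $|x_j|\le C\lam_j$. We rescale once more, by $\lam_j$ about $(0,s_j)$. By (\ref{hyp}), the resulting scale is admissible in Lemma \ref{comp}. The new densities are at most $4$ on cylinders that exhaust $\R^2\times\R$, and they equal $1$ at points that stay bounded. The limit is a nonzero regular entire flow of mass at most $M$. This contradicts Lemma \ref{liou}.
\end{proof}

\subsection{Persistence of point masses}
At each time, a flow is thus either regular or has $a(t)\ge4$. We show that it cannot return from the second state to the first. The simplest case is that of a critical point mass in vacuum.

\begin{lem}\label{vac}
An entire flow with $Z(\cdot,0)\equiv4$ satisfies $Z\equiv4$ and $Q\equiv0$.
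\end{lem}
\begin{proof}
We have $Z\le4$, so $Z(\cdot,t)\equiv4$ at every singular time. In view of Lemma \ref{flat}, it suffices to exclude, after a time shift, that the flow is regular on an interval $(0,t_1)$. There $4-Z+p+|Q|\le Ct/r^2$ by (\ref{der}). Letting $\Lam\to\infty$, we obtain limits $F$ and $D$ with $F'\le-D/2$ and
\[
F=\int_0^\infty\Big(p\ln\frac pb-p+b+\frac{Q^2}2\Big)\dr\ge0 .
\]
Since $|g|+|Q|\le C\min\{t/r^2,r\sqrt D\}$, the rescaled form of (\ref{E2}) gives $F\le C(tD)^{1/6}+C(tD)^{2/3}$. If $F(t_2)>0$, then $F\ge F(t_2)$ and hence $F'\le-cF^{3/2}/t$ on $(0,t_2)$. This is impossible, because $F^{-1/2}$ is bounded there and $1/t$ is not integrable. Thus $F=D=0$. Then $Z_t=0$ and $Z\equiv4$, which contradicts regularity.
\end{proof}

If there is mass outside the origin, we need a quantitative argument. It concerns the moments
\[
I_M(t):=\int(M-Z(r,t))_+\,r\,dr .
\]

\begin{lem}\label{key}
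Let a flow be regular on $(0,t_1)$, with $a(0)=4$ and $p(\cdot,0)>0$. Put
\[
f(t):=\frac{I_4(t)}t+\big(Z(\sqrt t,t)-4\big)_+,\qquad\sig(t):=\sup_{[t/8,2t]}f .
\]
Then, as $t\searrow0$, we have $f(t)\to0$, $f(t)\ge t^N$ for some $N$, and
\begin{equation}\label{vir}
I_M(t)-I_M(t/4)\le\tfrac34b(M)t+o(\sig(t)t)\qquad\mbox{uniformly for } 4\le M\le4+\sig(t).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: the function $f$.} By Lemma \ref{vac}, the rescalings about $t=0$ converge to $(4,0)$ as $\Lam\to0$. For large $K$ and any $\eps>0$, the function $4K^4(t+\eps)^2r^{-4}$ is a supersolution of the linear equation for $4-Z$ on $\{r\ge K\sqrt{t+\eps}\}$. Since $Z(\cdot,0)>4$, comparison gives $(4-Z)_+\le Ct^2r^{-4}$ for small $t$. Dominated convergence shows that $f\to0$.

Harnack's inequality gives $p(r/2,t)\ge cp(r,t-r^2)$. By iteration, $p(r,t)$ is bounded below by a power of $r$ for small $r$ and $t$. As $Z(\sqrt t,t)-Z(\sqrt t/2,t)\le8f(t)$, we get $f(t)\ge t^N$.

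We now rescale so that $t$ becomes $72$, and write $\sig:=\sig(t)$, $\ell:=\ln\frac1\sig$ and $Y:=4-Z$. The new parameter satisfies $\kappa\ell\to0$, by the lower bound on $f$. For times in $[9,144]$ we have $I_4\le C\sig$ and $Z(3,\cdot)\le4+\sig$. Hence
\begin{equation}\label{k1}
\int_0^2|Y|r\,dr+\int_0^2r^2Z_r\,dr\le C\sig,\qquad |Y|\le C\sig\ \mbox{ on }[\tfrac12,3].
\end{equation}
Interior estimates for $Y$ give $p\le C\sig$ on $[1,2]\times[10,144]$.

\emph{Step 2: splitting $Q$.} Let $h$ solve $h_t-\Delta_4h=-\zeta Y/r^2$ in $\R^4\times(9,144)$ with $h(\cdot,9)=0$. Put $\Qs:=r^2h_t$ and $\Qf:=Q-\Qs$. Then
\begin{equation}\label{k2}
\Qs_t=L\Qs+\zeta Z_t,\qquad\int_9^{144}\!\!\int_0^\infty(\Qs)^2r\,dr\,dt\le C\int_9^{144}\!\!\int_0^2Y^2r\,dr\,dt\le C\sig .
\end{equation}
The first inequality is maximal regularity in $L^2(|x|^2dx\,dt)$. It follows from Plancherel's theorem and Hardy's inequality in $\xi\in\R^4$, since the multiplier $i\omega/(i\omega+|\xi|^2)$ is bounded and its $\xi$-gradient is at most $2/|\xi|$.

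The function $\Qf/r^2$ tends to zero in $L^1_{loc}$. It solves the heat equation in $\R^4$ with source $(\kappa P+(1-\zeta)Z_t)/r^2$. On $(0,2]\times[10,144]$ we thus have $|\Qf|\le r^2(o(1)+C\kappa|\ln r|)\le o(1)\,r(r+\sig)$. By (\ref{k1}),
\begin{equation}\label{k3}
\int_0^2\big(|\Qf|+r^{-2}(\Qf)^2\big)Z_r\,dr=o(\sig).
\end{equation}

\emph{Step 3: the dissipation is small.} Let
\[
\cE:=E_1+\frac12\int_0^\infty(\Qs)^2\dr,\qquad\cD:=\sig+\int\zeta\frac{Z_t^2}{Z_r}\,dr+\int_0^\infty(\Qs_r)^2\dr .
\]
From (\ref{E1}) and (\ref{k1})--(\ref{k3}) we get $\cE'\le-\frac12\cD+C\sig\ell^2$. Using also (\ref{g}),
\begin{equation}\label{k4}
|\Qs|\le r\sqrt\cD,\qquad\mbox{and}\qquad|g|\le C\min\{r,\sqrt\sig\}\sqrt\cD\quad\mbox{for } r\le2 .
\end{equation}
We apply (\ref{E2}) with $\theta=\frac9{10}$ and use $\cD\ge\sig$. We also split the integral of $(\Qs)^2/r$ at an optimally chosen radius. This gives
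\[
|\cE|\le C\sqrt\cD\,\Big\{\ell\sig^{\frac25}+\Big(\int_0^\infty(\Qs)^2r\,dr\Big)^{\frac12}\Big\}.
\]
Multiplying the inequality for $\cE'$ by the square of a cut-off in time, and using Young's inequality and (\ref{k2}), we obtain
\begin{equation}\label{k5}
\int_{18}^{72}\cD\le C\ell^2\sig^{\frac45}\le\sig^{\frac34}.
\end{equation}

\emph{Step 4: a corrected moment.} By (\ref{g}) and $p\ge0$,
\[
I_M'\le b(M)+\int_{\{Z<M\}}QZ_r\,dr .
\]
The set $\{r\ge1,\,Z<M\}$ carries mass $O(\sig)$. On it $Q=o(1)$, by Step 1 and (\ref{tan}), because in the original variables it shrinks to the origin. With (\ref{k3}) we get
\begin{equation}\label{k6}
I_M'\le b(M)+\int_{\{Z<M\}}\zeta\Qs Z_r\,dr+o(\sig),\qquad\mbox{and in particular}\qquad I_M'\le C\sqrt{\sig\cD}.
\end{equation}
The integral here is a time derivative up to a quadratic error. To see this, let
\[
\vp(Z):=\frac{2Y}Z\ln\frac4{\max\{Y,\sig\}},\qquad\Phi(Z):=\int_Z^4\vp,\qquad\Psi:=\int\big(\zeta^2\Phi(Z)+\zeta\vp(Z)\Qs\big)r\,dr .
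\]
On $[0,4+\sig]$ we have $2\vp+b\vp'=Y{\bf 1}_{\{Y>\sig\}}=(M-Z)_++O(\sig)$, as well as $|\vp'|\le C\ell$, $|\vp|\le C\ell|Y|$ and $|\Phi|\le C|Y|^{3/2}$. After an integration by parts, the integral in (\ref{k6}) equals $X+O(\sig\sqrt\cD)$, where $X:=\int\zeta(2\vp+b\vp')\Qs_r\,dr$. By (\ref{k2}),
\[
\Psi'=-X+\int\zeta\vp'Z_t\Qs r\,dr-\int(\zeta g\vp'+r\zeta'\vp)\Qs_r\,dr .
\]
By (\ref{k1}) and (\ref{k4}), the last two integrals are $O(\ell\sqrt\sig\,\cD)$. Therefore
\begin{equation}\label{k7}
(I_M+\Psi)'\le b(M)+C\ell\sqrt\sig\,\cD+o(\sig).
\end{equation}

\emph{Step 5: the endpoints.} By (\ref{k5}) there are $s_1\in[18,18+\sqrt\sig]$ and $s_2\in[72-\sqrt\sig,72]$ with $\cD(s_i)\le\sig^{1/4}$. By (\ref{k5}) and (\ref{k6}), $I_M$ increases by at most $C\sig^{9/8}$ on $[18,s_1]$ and on $[s_2,72]$. So (\ref{vir}) follows from (\ref{k5}) and (\ref{k7}) once we know that $\Psi(s_i)=o(\sig)$.

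The second part of $\Psi(s_i)$ is $O(\ell\sig^{9/8})$. For the first, note that $|g|\le\sqrt\sig$ at these times. Hence $r\pa_r\ln(r^2Y)\ge-\sig^{1/4}$ wherever $Y\ge\sig^{1/4}$, and such points lie in $(0,1)$. If $Y(\rho)\ge\sig^{1/8}$, a continuity argument gives $r^2Y(r)\ge\frac12\rho^2Y(\rho)$ for $\rho\le r\le\sig^{-1/20}\rho$. Then (\ref{k1}) implies $\rho^2Y(\rho)\le C\sig/\ell$. Consequently
\[
\int_0^2|Y|^{\frac32}r\,dr\le C\sig^{\frac{17}{16}}+C\int_0^\infty\min\Big\{1,\frac\sig{\ell r^2}\Big\}^{\frac32}r\,dr=o(\sig).\qedhere
\]
\end{proof}

We can now treat all cases.

\begin{lem}\label{pers}
For any flow, $a(t_0)\ge4$ implies $a(t)\ge4$ for all $t\ge t_0$.
\end{lem}
\begin{proof}
Otherwise, after a time shift, $a(0)\ge4$ and the flow is regular on some $(0,t_1)$.

Suppose first that $a(0)>4$. By (\ref{tan}), for small $\Lam$ and large $K$ we have $p\ln p-p+b(Z)+Q^2/2\le\frac12b(a(0))<0$ on $K\sqrt t\le r\le2\Lam$. Since $F_{\sqrt t/2}(t)$ is bounded by (\ref{univ}), it follows that $F_\Lam(t)\to-\infty$ as $t\searrow0$. This contradicts $F_\Lam'\le C\Lam^{-2}$.

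So $a(0)=4$. By Lemmas \ref{flat} and \ref{vac} we have $p(\cdot,0)>0$, and Lemma \ref{key} applies. Write $f=\iota+\beta$ with $\iota(t):=I_4(t)/t$. Taking $M=4$ in (\ref{vir}) gives $\iota(t)\le\frac14\iota(t/4)+o(\sig(t))$. Next we take $M=4+\beta(t)$ and replace $t$ by $4t$ in (\ref{vir}). Since $I_M(t)\le I_4(t)+\beta(t)t/2$, $b(M)\le-2\beta(t)$ and $I_M(4t)\ge0$, we find $\beta(t)\le\frac15\iota(t)+o(\sig(4t))$. Hence
\[
f(t)\le\tfrac3{10}f(t/4)+o(1)\sup_{[t/8,8t]}f .
\]
For $\bar f(t):=\sup_{s\le t}\sqrt sf(s)$ this gives $\bar f(t)\le\frac35\bar f(t)+o(\bar f(8t))$. So $\bar f$ decays faster than every power of $t$, contrary to $f\ge t^N$.
\end{proof}

\subsection{A supercritical point mass. Conclusion}
A point mass that persists must also absorb mass from its surroundings.

\begin{lem}\label{super}
Any flow obtained with $\Lam_j=1$, written in the original time, has $a\ge4$ on $[T_\star,T)$ and $a(t_0)>4$ for some $t_0\in[T_\star,T)$.
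\end{lem}
\begin{proof}
Before $T_\star$ the flow is given by $z_\infty$, which is unbounded near $T_\star$ and satisfies $r^2z_\infty\le C$. So the flow is not regular at $T_\star$, and Lemmas \ref{reg} and \ref{pers} give the first claim.

Suppose that $a\equiv4$ on $[T_\star,T)$. By Dini's theorem $Z\to4$ as $r\to0$, locally uniformly in time. By Lemma \ref{flat} and compactness, the same holds for $P$. Thus $y:=Z-4>0$ satisfies $y_t\ge y_{rr}+\frac2ry_r$ for small $r$. It is a bounded positive supersolution of the heat equation in a punctured ball of $\R^3$. The puncture is removable, so $y(0+,t)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We pass to a subsequence generating the flow of Lemma \ref{super}, and fix $M\in(4,a(t_0))$. By Lemmas \ref{comp} and \ref{flat} and a contradiction argument, there is $\eps_0>0$ such that for large $j$ and $t_0\le t\le\frac12(t_0+T)$,
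\begin{equation}\label{neck}
\eps_0^{-1}\gam_j^{-1/2}\le r\le\eps_0,\quad U_j\ge\tfrac{29}{10},\quad r\pa_rU_j\le\eps_0\qquad\Longrightarrow\qquad P_j\ge\tfrac52 .
\end{equation}
Fix $\alpha\in(0,\frac1{10}]$ with $\alpha(M-3)\le\eps_0$. For small $\delta>0$ let $\rho(t):=\delta-(t-t_0)$ and
\[
h:=(M-3)\Big(\frac\rho r\Big)^\alpha,\qquad\underline U:=M-\delta^{\alpha/4}+\rho^{\alpha/4}-h,\qquad\underline W:=\underline U-\frac{9\alpha h}{4\gam_jr^2}.
\]
We require $\delta^{\alpha/4}<\min\{\frac1{10},M-4\}$. If $\delta$ is small and $j$ is large, then $U_j,W_j>M$ on $[\delta,\eps_0]\times\{t_0\}$ and on $\{\eps_0\}\times[t_0,t_0+\delta]$.

Let $s_j\in(t_0,t_0+\delta)$ be the first time at which $\min\{U_j,W_j\}(\rho(t),t)=3$, and let $\Lam_j:=\rho(s_j)$. Then $\gam_j\Lam_j^2\to\infty$ by (\ref{hyp}), and $\Lam_j\to0$ because $a\ge4$. We claim that
\begin{equation}\label{cl}
U_j>\underline U\quad\mbox{and}\quad W_j>\underline W\qquad\mbox{for }\rho(t)\le r\le\eps_0,\ t_0\le t\le s_j .
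\end{equation}
This holds on the parabolic boundary. At a first contact of $U_j$ with $\underline U$, (\ref{neck}) gives $P_j\ge\frac52$. Now $\underline U_r=\alpha h/r$ and $L\underline U=-\alpha(\alpha+2)h/r^2$. Inserting $(\underline U,\underline W)$ into the first two equations of (\ref{UW}), with $P\ge\frac52$ and $j$ large, we see that in each the left side minus the right side is at most
\[
-\frac\alpha4\rho^{\frac\alpha4-1}+\frac{2\alpha h}\rho-\frac{\alpha h}{10r^2}.
\]
This is negative if $r^2\le\rho/20$. Otherwise $h\le C\rho^{\alpha/2}$, and it is negative because $\delta$ is small. So neither component has a first contact, and (\ref{cl}) holds.

Rescaling by $\Lam_j$ about $s_j$ produces an entire flow with $Z(1,0)=3$. By (\ref{cl}), its mass is at least $M-\delta^{\alpha/4}>4$. By Lemmas \ref{pers} and \ref{reg}, it is regular for all $t\le0$. This contradicts Lemma \ref{liou}, and so the lower bounds hold. The upper bounds are part of Proposition \ref{prop1}.
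\end{proof}

\section{Cubic growth in the ball. Proof of Theorem \ref{theo3}}
Now $n=3$, and $U,W,Z$ denote the integrals of $\rho^2u$, $\rho^2w$, $\rho^2z$ over $(0,r)$. Then
\begin{equation}\label{HZ}
HZ=-4rz-r^2uv_r,\qquad Hv=w-v .
\end{equation}
Let $\mu:=m_0/(36\pi)$, so that $Z(\delta,0)\ge9\mu$. In the first two subsections, constants depend only on $A$, $\mu$ and $R$. We always take $\gam$ large, and how large may also depend on the data, on $\delta$ and on $T_1,T_2$. From (\ref{rad}) and (\ref{v}) we obtain
\begin{equation}\label{vb}
v\le\min\Big\{\frac{C_0}r,\ A+1+\frac{C\sqrt t}{r^2}\Big\},\qquad|v_r|\le\frac{C\ln\gam}{r^2},\qquad|\Delta v|\le\frac{C\sqrt\gam}{r^2}\qquad\mbox{for } t\ge\gam^{-\frac13}.
\end{equation}
Let $\Gamma_s$ be the heat kernel of $\R^3$. Since $\Om$ is convex, comparison gives $G_s(x,y)\ge\Gamma_s(x-y)$. Together with (\ref{w}), this shows for $0<\vartheta\le\min\{t,\frac1{10}\}$ that
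\begin{equation}\label{low}
v(t)\ge e^{-\vartheta}\,\Gamma_\vartheta*v(t-\vartheta)+\frac14\int_{\{1/\gam<s<\vartheta\}}\Gamma_s*z(t-s)\,ds,
\end{equation}
where functions are extended by zero outside $\Om$.

\subsection{Pointwise comparison of the two phenotypes}
Down to radii of about $\gam^{-1/4}$, each phenotype makes up a definite share of the population.

\begin{lem}\label{ratio}
For $t\ge t_\gam:=2\gam^{-1/3}$ we have
\[
\min\{u,w\}\ge\frac z{\Theta(r)}-\frac1\gam,\qquad\mbox{where}\quad\Theta(r):=C\Big(1+\frac{\ln^3\gam}{\gam r^4}\Big).
\]
\end{lem}
\begin{proof}
Let $\alpha:=\ln(u+\frac1\gam)$, $\beta:=\ln(w+\frac1\gam)$, $y:=e^{\alpha-\beta}$ and $q:=1-\frac1{\ln\gam}$. Then
\[
H\alpha=|\na\alpha|^2-\na v\cdot\na\alpha-ue^{-\alpha}\Delta v+\gam(y^{-1}-1),\qquad H\beta=|\na\beta|^2+\gam(y-1).
\]
Fix $\rho>0$. Let $\zeta$ be a standard radial cut-off that equals $1$ for $r\ge\rho$, $t\ge t_\gam$, and vanishes if $r\le\rho/2$ or $t\le t_\gam/2$. Consider a maximum point of $\alpha-q\beta+2\ln\zeta$ over a bounded time range. There the gradient vanishes and $H$ of this function is nonnegative. By radial symmetry and the boundary conditions, this is also true if the point lies on $\pa\Om$.

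Substituting $\na\alpha=q\na\beta-2\na\zeta/\zeta$ produces the term $-q(1-q)|\na\beta|^2$, which absorbs the terms linear in $\na\beta$. If $y>1$ at this point, we get
\[
\frac\gam2\zeta^2(y-1)\le C\ln\gam\,\big(|\na v|^2+\rho^{-2}\big)+|\Delta v|+C\gam^{\frac13}.
\]
In either case, (\ref{vb}) gives $\zeta^2y\le C(1+\ln^3\gam/(\gam\rho^4))$ at the maximum point. By Proposition \ref{prop1}, $(1-q)|\beta|\le4$ everywhere. So the same bound holds for $y$ on $\{\zeta=1\}$, with a larger constant. The argument for $\beta-q\alpha$ is identical and bounds $1/y$.
\end{proof}

\subsection{Barriers linking the signal to the accumulated mass}
We say that $\cP(K,M,t)$ holds if
\[
v(r,t)\ge K\qquad\mbox{whenever}\quad Z(r,t)\le M .
\]
By (\ref{vb}), this confines the mass $M$ to $\{r\le C_0/K\}$. We shall show that $K$ can be doubled repeatedly, with a summable loss of time and mass.

Let $\lam,r_0>0$. Let $\chi(r)=\chi_0(r/r_0)$, where $\chi_0$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put
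\begin{equation}\label{V}
V:=v+\lam\chi Z+\omega,\qquad\omega:=\frac{C_1\lam r_0}{\sqrt{r^2+r_0^2}},
\end{equation}
where $C_1\ge24\mu$ is fixed so large that $-\Delta\omega\ge\lam Z|\Delta\chi|$.

\begin{lem}\label{lin}
There is $C_2>0$ with the following property. For radial $\psi$, the function $V-\psi$ cannot have a first zero at an interior point with $t>t_\gam$ at which $H\psi+\psi+1<0$ and
\[
r\le r_0\qquad\mbox{or}\qquad C_2\lam\big(r+\lam r_0+r^2(\psi_r)_+\big)\Theta(r)\le1 .
\]
\end{lem}
\begin{proof}
At such a zero, $HV\le H\psi$, $v\le\psi$ and $v_r\le\psi_r+C_1\lam r_0/r^2$. By (\ref{HZ}) and Lemma \ref{ratio},
\begin{align*}
HV&\ge w-v-\lam\chi(4rz+r^2uv_r)-2\lam\chi'r^2z\\
&\ge w-v-C_2\lam\big(r+\lam r_0+r^2(\psi_r)_+\big)z\,{\bf 1}_{\{r>r_0\}}\ge-\psi-1 ,
\end{align*}
which is a contradiction.
\end{proof}

A first application turns concentrated mass into a large signal.

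\begin{lem}\label{start}
There is $c_\star>0$ such that for each sufficiently large $K$ one can choose $\delta>0$ so that $\cP(K,4\mu,t)$ holds for $c_\star K^{-2}\le t\le2c_\star K^{-2}$.
\end{lem}
\begin{proof}
Take $\lam$ large, $\rho:=c_1/\lam$, $r_0:=\delta$ and $\psi:=8\mu\lam\big(1-\rho^{-2}(r^2+7(t-t_\gam))\big)$. Then $H\psi=-8\mu\lam/\rho^2$, and $\Theta\le C$ for $r\ge\delta$. If $c_1$ and $\lam^2\delta$ are small, Lemma \ref{lin} applies throughout $B_\rho$. By Proposition \ref{prop1}, $Z(\delta,t_\gam)\ge8\mu$. Hence $V>\psi$ at $t=t_\gam$. The same is true at $r=\rho$, and therefore in $B_\rho$ for all $t\ge t_\gam$. For suitable constants we infer
\[
v+\lam Z\ge6\mu\lam\qquad\mbox{for } C_3\delta\le r\le\rho/4,\quad t_\gam\le t\le c_2\rho^2 .
\]
If $c_2$ is small, (\ref{vb}) gives $v(\rho/4,t)\le\mu\lam$, so that $Z(\rho/4,t)\ge5\mu$. Thus $v\ge2\mu\lam$ on $\{Z\le4\mu,\ r\ge C_3\delta\}$ at these times.

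Let $r\le C_3\delta$ and $\frac12c_2\rho^2\le t\le c_2\rho^2$. If $Z(2C_3\delta,t-\vartheta)\le4\mu$ for some $\vartheta\in[\delta^2,2\delta^2]$, the first term in (\ref{low}) is at least $c_3\lam$. Otherwise the second term, with $\vartheta=2\delta^2$, is at least $c/\delta\ge c_3\lam$. We put $K:=c_3\lam$.
\end{proof}

From now on $K_0\le K\le\gam^{100/399}$, where $K_0$ is a large constant, and
\[
N:=K^{1/100},\qquad r_2:=\frac1{KN},\qquad r_1:=\frac1{KN^2}.
\]
The next lemma shows that the signal near the origin cannot drop when mass moves inward.

\begin{lem}\label{centre}
Let $0\le a\le4K$, $\beta\ge0$ and $t\ge r_2^2$. Suppose that $v\ge a-\beta/r$ on $\{Z\le\mu/10\}$ at all times in $[t-r_2^2,t]$. Then $v(r,t)\ge a-1-\beta/r$ for $0<r\le r_1$.
\end{lem}
\begin{proof}
Let $\vartheta$ be the least $s\in[0,r_2^2]$ with $Z(r_2,t-s)\le\mu/10$, and let $\vartheta:=r_2^2$ if there is none. We may assume $\vartheta>0$. Put $l:=r_2^2/(4\vartheta)\ge\frac14$.

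For $s<\vartheta$ the ball $B_{r_2}$ contains mass at least $c$ at time $t-s$. If $l\le4\ln K$, we integrate over $\frac l{l+1}\vartheta<s<\vartheta$ and use $l\ll N$. This shows that on $B_{r_1}$ the second term in (\ref{low}) is at least
\begin{equation}\label{src}
\frac{c\,e^{-(l+1)(1+1/N)^2}}{(l+1)\sqrt\vartheta}\ge\frac{cKNe^{-l}}{l+1}.
\end{equation}
If $\vartheta=r_2^2$, this exceeds $4K$ and we are done. Otherwise $v(\cdot,t-\vartheta)\ge a-\beta/r$ on $B_{r_2}$. Since $1/r$ is superharmonic, the first term in (\ref{low}) is at least
\[
a-\frac\beta r-a\vartheta-CK\sqrt{l+1}\,e^{-l(1-1/N)^2}.
\]
Here $a\vartheta\le\frac12$. The last term is at most $\frac12$ in modulus if $l>4\ln K$, and is dominated by (\ref{src}) otherwise.
\end{proof}

The doubling step combines three bounds, each of which supplies what the next one needs.

\begin{lem}\label{step}
Let $\mu\le M\le Z(R,0)$ and $t_0\ge\max\{t_\gam,r_2^2\}$. Assume $\cP(K,M,t_0)$, and $\cP(K,\mu,s)$ for all $s\in[t_0-r_2^2,t_0]$. Then
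\[
\cP\Big(2K,\ M-\frac{1+t-t_0}K,\ t\Big)\qquad\mbox{holds for }\ t_0+\frac3K\le t\le t_0+\sqrt K .
\]
\end{lem}
\begin{proof}
Let $B:=N^{15}$, $\kappa:=\frac12N^{-10}$ and $\rho:=4C_0/K$. Define $V$ by (\ref{V}) with $\lam:=20B/\mu$ and $r_0:=\mu r_1/(20C_1)$. We have
\[
\Theta(r_0)\le C+C\gam^{-1}K^4N^8\ln^3\gam\le N^{10}.
\]
Indeed, the middle expression is bounded if $K\le\gam^{1/5}$. Otherwise we use $K^4\le\gam N$ and $\ln\gam\le5\ln K$. Put
\begin{gather*}
a(t):=\min\Big\{\frac K2+K^2(t-t_0),\,3K\Big\},\qquad\eta(t):=\frac{1+t-t_0}{2K},\\
\psi_1:=a+7B+\frac{Br^2}{\rho^2},\qquad\psi_2:=a+\frac{Br_1^2}{r^2},\qquad E:=Me^{\kappa(v-\psi_2)}.
\end{gather*}
Time derivatives are taken from the left. We claim that for $t_0\le t\le t_0+\sqrt K$,
\begin{align}
v(r_1,t)&>a+B,\label{sa}\\
\Phi:=Z-M+\eta+E&>0\qquad\ \mbox{on }\{r\ge r_1\},\label{sb}\\
V&>\psi_1\qquad\mbox{on }\{r\le r_1\}\cup\{Z\le\mu/2\}.\label{sc}
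\end{align}
Lemma \ref{centre} gives $v(\cdot,t_0)\ge K-1$ on $B_{r_1}$, so all three hold at $t_0$. Suppose that (\ref{sa}) holds on $[t_0,t_1)$. It suffices to prove (\ref{sb}) and (\ref{sc}) on $[t_0,t_1]$, and then (\ref{sa}) at $t_1$.

\emph{Proof of (\ref{sb}).} We have $\Phi>0$ at $r=r_1$ and at $r=R$. At a first interior zero, $H\Phi\le0$ and $r^2z=\kappa Ed$, where $d:=\pa_r(\psi_2-v)$. Hence $0\le d\le-v_r$. By Lemma \ref{ratio} and (\ref{vb}),
\[
-r^2uv_r\ge r^2ud\ge2\kappa^2Ed^2-C\gam^{-1}\ln\gam .
\]
So (\ref{HZ}) yields
\begin{align*}
H\Phi&=-4rz-r^2uv_r+\kappa E\big(w-v-H\psi_2-\kappa d^2\big)+\frac1{2K}\\
&\ge\kappa E\Big(\kappa d^2-\frac{4d}r-v-H\psi_2\Big)+\frac1{4K}
\ \ge\ \kappa E\Big(\frac{2Br_1^2}{r^4}-\frac{8N^{10}}{r^2}-\frac{C_0}r-K^2\Big)+\frac1{4K}.
\end{align*}
For $r\le\rho$ the last bracket is positive, since $Br_1^2/\rho^2=cN^{11}$. For $r>\rho$ it is at least $-CN^{10}K^2$, while $E\le Me^{-\kappa K/4}$. In both cases $H\Phi>0$, a contradiction.

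On $\{r\ge r_1,\ Z\le M-2\eta\}$, (\ref{sb}) gives $E\ge\frac1{2K}$. Therefore
\begin{equation}\label{sd}
v\ge a-B\qquad\mbox{on }\{r\ge r_1,\ Z\le M-2\eta\}.
\end{equation}
As $M-2\eta\ge\mu/2$ and $a-B>K/4$, the set in (\ref{sc}) lies in $B_\rho$.

\emph{Proof of (\ref{sc}).} At lateral boundary points of that set we have $r\ge r_1$ and $Z\ge\mu/2$, with equality in at least one. By (\ref{sa}) or (\ref{sd}), $V>a+9B>\psi_1$ there. At interior points Lemma \ref{lin} applies, because $H\psi_1+\psi_1+1\le K^2-6B/\rho^2+4K<0$ and, for $r>r_0$,
\[
\lam\big(r+\lam r_0+r^2\pa_r\psi_1\big)\Theta(r)\le CB^2N^{10}K^{-1}=CN^{-60}.
\]

\emph{Proof of (\ref{sa}) at $t_1$.} By (\ref{sc}), $v\ge a+5B-Br_1/r$ on $\{Z\le\mu/10\}$. Before $t_0$ we use $\cP(K,\mu,s)$ instead. Since $K^2r_2^2\le1$, Lemma \ref{centre} applies with the constant $a(t_1)+5B-1$. It gives $v(r_1,t_1)\ge a(t_1)+4B-2>a(t_1)+B$.

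Finally, let $t\ge t_0+3/K$, so that $a=3K$. Then (\ref{sc}) gives $v\ge3K-CB$ on $B_{r_1}$. Together with (\ref{sd}), this proves the lemma.
\end{proof}

Iteration drives the mass to the radius $R_\gam:=C_0\gam^{-100/399}$, which is slightly smaller than $\gam^{-1/4}$.

\begin{lem}\label{iter}
If the hypotheses of Lemma \ref{step} hold with $M\ge2\mu$, then
\[
Z(R_\gam,t)\ge M-\frac4K-\gam^{-\frac14}\qquad\mbox{for } t_0+\frac8K\le t\le T_2 .
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{step} successively with $K_i:=2^iK$, $t_{i+1}:=t_i+4/K_i$ and $M_{i+1}:=M_i-2/K_i$, as long as $K_i\le\gam^{100/399}$. In the last step $\sqrt{K_i}>T_2$, $(1+T_2)/K_i\le\gam^{-1/4}$ and $2K_i>C_0/R_\gam$. Now use (\ref{vb}).
\end{proof}

\subsection{Contraction to the radius $1/\gam$. Conclusion}
We fix $K$ large, depending also on $\tau$, and take $\delta$ from Lemma \ref{start}. This is the number $\delta$ in Theorem \ref{theo3}. Lemma \ref{iter} then gives
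\begin{equation}\label{core}
Z(R_\gam,t)\ge3\mu\qquad\mbox{for }\tau/2\le t\le T_2 .
\end{equation}
Constants may now depend on the data and on $T_1,T_2$. Put
\[
r_\star:=\gam^{-1/8},\qquad s_\star:=\gam^{-2/5},\qquad b:=2R_\gam .
\]
We first select a time window in which almost no further mass is close to the aggregate.

\begin{lem}\label{window}
There are an interval $J\subset(T_1,T_2)$ of length $r_\star$ and a number $M\in[3\mu,A]$ such that
\[
\Big|U-\frac M2\Big|+\Big|W-\frac M2\Big|\le Cr_\star\qquad\mbox{on }[b,r_\star/2]\times J .
\]
\end{lem}
\begin{proof}
By (\ref{core}) and (\ref{low}), $v\ge c/r_\star$ on $B_{r_\star}$ for $3\tau/4\le t\le T_2$. So Lemma \ref{iter} applies at each $t_0\in[\tau,T_2]$, with $K=c/r_\star$ and mass $Z(r_\star,t_0)$. For some $C_4\ge2$ it gives
\[
Z(R_\gam,t)\ge Z(r_\star,t_0)-C_4r_\star\qquad\mbox{for } t_0+C_4r_\star\le t\le T_2 .
\]
Take at least $c/r_\star$ consecutive intervals $J_i\subset(T_1,T_2)$ of length $C_4r_\star$. Let $\overline m_i:=\sup_{J_i}Z(r_\star,\cdot)$ and $m_i:=\inf_{J_i}Z(R_\gam,\cdot)$. Then $\overline m_i-m_i\le m_{i+2}-m_i+C_4r_\star$. Summation shows that $\overline m_i-m_i\le Cr_\star$ for some $i$. With $M:=m_i$ we thus have $|Z-M|\le Cr_\star$ on $[R_\gam,r_\star]\times J_i$.

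Let $J$ be the final part of $J_i$ of length $r_\star$. Since $\sqrt\gam R_\gam$ grows like a power of $\gam$, the second formula in (\ref{w}) and (\ref{ker}) give the claim for $W$, and hence for $U=Z-W$.
\end{proof}

Within this window we can estimate the drift directly. Let
\[
F(r):=\frac\gam{1+\gam r^2},\qquad\ell(r):=\frac r{1+\sqrt\gam r},\qquad S(\rho):=\min_{[\rho,b]}F\ell .
\]
Then $S(\rho)$ is comparable to $\min\{\gam\rho,\gam^{1/798}\}$.

\begin{lem}\label{force}
There are $c_0,c_1,c_2\in(0,\frac12)$ with the following property. Let $\rho\le b$, $h:=c_1\ell(\rho)$ and $[t-s_\star,t]\subset J$. Suppose that
\[
U(\rho+h,\cdot)\ge\frac M2-\frac{c_2}{\ln(2+\gam\rho^2)}\qquad\mbox{on }[t-s_\star,t].
\]
Then $-v_r(r,t)\ge c_0F(r)$ for $\rho-h\le r\le\rho$.
\end{lem}
\begin{proof}
For radial $f(\cdot,s)\ge0$, let $\mathcal V[f]:=\int_0^{s_\star}k(s)\Gamma_s*f(\cdot,s)\,ds$. If the mass of $f(\cdot,s)$ is at most $m$, then
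\begin{equation}\label{f1}
|\pa_r\mathcal V[f]|\le CmF(r)\ln(2+\gam r^2),\qquad|\pa_r^2\mathcal V[f]|\le Cm\frac{F(r)}{\ell(r)}.
\end{equation}
Both follow by integrating (\ref{rad}) for $\Gamma_s$. In the first, for $s\ge r^2$, we use instead $|\pa_r\Gamma_s*f|\le r\|D^2\Gamma_s*f\|_\infty\le Cmrs^{-5/2}$.

If $f$ is supported in $B_r$, then $-\pa_r\Gamma_s(x-y)\ge0$ for $|x|=r$ and all $y$ in the support. If moreover $r\le2b$ and the mass is at least $\mu$, the range $r^2<s<2r^2$ gives
\begin{equation}\label{f2}
-\pa_r\mathcal V[f](r)\ge cF(r).
\end{equation}

Take $f(\cdot,s):=u(t-s){\bf 1}_{B_{r_\star/2}}$. For $r\le2b$, (\ref{v}) gives $v_r=\pa_r\mathcal V[f]+o(F(r))$. Indeed, $\pa_rv^0$ is bounded, and the range $s>s_\star$ contributes $O(bs_\star^{-3/2})=o(b^{-2})$. For $s<s_\star$, the effects of $G_s-\Gamma_s$ and of the mass outside $B_{r_\star/2}$ are exponentially small.

We split $f$ at the radius $\rho+h$. By (\ref{f2}) at that radius and the second bound in (\ref{f1}), the inner part contributes at least $(c-Cc_1)F(\rho)$ to $-v_r$ on $[\rho-h,\rho]$. By Lemma \ref{window} and the first bound in (\ref{f1}), the outer part contributes at most $C(c_2+r_\star\ln\gam)F(\rho)$ in modulus. It remains to choose $c_1$ and $c_2$ small.
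\end{proof}

Conversely, such a drift confines the moving phenotype.

\begin{lem}\label{conf}
There is $C_5>0$ with the following property. Let $C_5/\gam\le\rho\le b$, $h:=c_1\ell(\rho)$ and $t'\in J$. Suppose that $-v_r\ge c_0F$ on $(\rho,b)$ for all $t\ge t'$ in $J$. Then
\[
U(\rho+h,t)\ge\frac M2-\frac C{S(\rho)}\qquad\mbox{for all } t\ge t'+s_\star\mbox{ in }J .
\]
\end{lem}
\begin{proof}
By Lemma \ref{window} we may assume $\rho+h<b$. Let $L:=\pa_r^2-\frac2r\pa_r$, $Y_1:=\frac M2-U$ and $Y_2:=\frac M2-W$. Since $U_r\ge0$, on $(\rho,b)$ we have
\begin{equation}\label{coop}
(\pa_t-L-c_0F\pa_r)Y_1+\gam(Y_1-Y_2)\le0,\qquad(\pa_t-L)Y_2+\gam(Y_2-Y_1)=0 .
\end{equation}
We take $C_5$ so large that $\eps:=16/(c_0S(\rho))\le1$, and define
\[
e_1:=\frac{2+\sqrt\gam r}{2+\sqrt\gam\rho}\,e^{-\sqrt\gam(r-\rho)/2},\qquad e_2:=\exp\Big(-\frac{c_0}2\int_\rho^rF\Big),\qquad e_3:=e^{-(t-t')/(2b^2)}.
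\]
Then $Le_1=\frac\gam4e_1$ and $\frac\gam4\ell\le-e_1'/e_1\le\frac\gam2\ell$. Since $c_0Fr\ge c_0F\ell\ge16$ and $|F'|\le2F/r$, we have $e_2\le e_1$ and $(L+c_0F\pa_r)e_2\le0$. Also $L(r^2)=-2$. These relations show that both pairs
\[
\big(e_2+\eps e_1,\ 4e_1\big)\qquad\mbox{and}\qquad e_3\cdot\Big(2-\frac{r^2}{b^2},\ 2-\frac{r^2}{b^2}+\frac4{\gam b^2}\Big)
\]
are supersolutions of the cooperative system (\ref{coop}). Multiply their sum by $M$ and add $Cr_\star$ to each component. By Lemma \ref{window}, the result dominates $(Y_1,Y_2)$ on the parabolic boundary, and hence inside. For $t\ge t'+s_\star$ this gives
\[
Y_1(\rho+h,t)\le C\big(e^{-cS(\rho)}+\eps+e^{-s_\star/(2b^2)}+r_\star\big)\le\frac C{S(\rho)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
If $\rho\le\gam^{-1/2}$, then $\ln(2+\gam\rho^2)\le\ln3$. Otherwise $S(\rho)\ge c\gam^{1/798}$. We can therefore enlarge $C_5$ so that, for all $\rho\in[C_5/\gam,b]$, the error in Lemma \ref{conf} is at most $\min\{M/4,\,c_2/\ln(2+\gam\rho^2)\}$.

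Lemmas \ref{conf} and \ref{force} now combine as follows. If $-v_r\ge c_0F$ on $(\rho,b)$ for $t\ge t'$ in $J$, then the same holds on $(\rho-c_1\ell(\rho),b)$ for $t\ge t'+2s_\star$ in $J$. We start at the left end of $J$ with $\rho=b$, where the hypothesis is void. After at most $C(\sqrt\gam b+\ln\gam)\le C\gam^{1/4}$ steps we reach some $\rho\in[C_5/\gam,2C_5/\gam]$. This takes a time of at most $C\gam^{-3/20}=o(r_\star)$. Lemma \ref{conf} then shows that
\[
U(3C_5/\gam,t)\ge\frac M4\ge\frac{3\mu}4\qquad\mbox{throughout the second half of }J .
\]
Hence $\|u(\cdot,t)\|_{L^\infty(\Om)}\ge c\gam^3$ there. For $t$ in the last quarter of $J$, (\ref{w}) gives
\[
w(0,t)\ge\gam\int_{\gam^{-2}}^{2\gam^{-2}}e^{-\gam s}\big(\Gamma_s*u(t-s)\big)(0)\,ds\ge c\gam^2 .
\]
Together with Proposition \ref{prop1}, this completes the proof.
\end{proof}

\end{document}
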